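\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\Harm}{\mathscr{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Generic harmonic forms, gradient flows and\\ subgroups of complex hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Llosa Isenrich and Py showed that the BNSR invariant $\Sigma^{m-1}$ is dense for all deep enough finite index subgroups of a cocompact arithmetic lattice of the simplest type in $\PU(m,1)$. This gives subgroups of hyperbolic groups of type $\mathscr{F}_{m-1}$ and not ${\rm FP}_m(\Q)$. We give a short proof of their theorem. On a suitable finite cover, Sard's theorem shows that almost every harmonic $1$-form is Morse, with zeros of index $m$. Its gradient flow then carries generic discs of dimension less than $m$ into a half-space.
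\end{abstract}

\section{Introduction}

A group $G$ has type $\mathscr{F}_n$ if it is the fundamental group of an aspherical CW-complex with finitely many cells of dimension at most $n$. It has the weaker property ${\rm FP}_n(\Q)$ if the trivial $\Q G$-module $\Q$ has a projective resolution which is finitely generated in degrees at most $n$. Whether the kernel of a homomorphism $G\to\Z$ has type $\mathscr{F}_n$ is decided by the Bieri--Neumann--Strebel--Renz (BNSR) invariant $\Sigma^n(G)$ \cite{bns,renz}. This is a subset of the sphere $S(G)$ of rays $[\xi]=\R_{>0}\,\xi$ in $H^1(G,\R)$; we define it in Section~\ref{sec:bnsr}.

Our aim is to give a simpler proof of the following theorem \cite[Th.~1]{lp}.

\begin{theorem}[Llosa Isenrich--Py]\label{th:main}
Every torsion-free cocompact arithmetic lattice of the simplest type $\Gamma<\PU(m,1)$, $m\ge 2$, contains a finite index subgroup $\Gamma_0$ all of whose finite index subgroups $\Gamma_1$ have the following two properties.
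\begin{enumerate}
\item The sphere $S(\Gamma_1)$ is nonempty, and both $\Sigma^{m-1}(\Gamma_1)$ and $\Sigma^{m-1}(\Gamma_1)\cap-\Sigma^{m-1}(\Gamma_1)$ are open and dense in it.
\item If $\xi\in H^1(\Gamma_1,\Q)$ is nonzero and $[\xi]\in\Sigma^{m-1}(\Gamma_1)\cap-\Sigma^{m-1}(\Gamma_1)$, then $\ker(\xi)$ has type $\mathscr{F}_{m-1}$ and does not have type ${\rm FP}_m(\Q)$.
\end{enumerate}
\end{theorem}

These lattices are Gromov hyperbolic, and rational rays are dense in $S(\Gamma_1)$. So for every $n\ge1$ some hyperbolic group has a subgroup of type $\mathscr{F}_n$ and not $\mathscr{F}_{n+1}$. This settled a question of Brady \cite{brady}. The cases $n=1,2,3$ had been obtained by Rips \cite{rips}, by Brady \cite{brady}, and by Llosa Isenrich, Martelli and Py \cite{lmp} respectively.

Let $B\subset\C^m$ be the unit ball with its Bergman metric, and write $X_\Gamma=B/\Gamma$. The proof of density in \cite{lp} has four stages. First, by a theorem of Eyssidieux \cite{eyssidieux}, some finite cover of $X_\Gamma$ immerses in its Albanese torus, so that its Albanese map is finite. Second, an argument of Simpson \cite{simpson} on the subtori generated by analytic subsets gives a dense set of holomorphic $1$-forms with isolated zeros. Third, these forms are modified near their zeros to make the zeros nondegenerate. Fourth, Simpson's Lefschetz theorem describes the half-spaces of a primitive on $B$, a function which is not proper and whose critical values may be dense.

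The simplest later version that we know is the one suggested in \cite[\S8]{lp2} and presented by Guichard \cite[\S3]{guichard}. It keeps the first three stages. In place of the fourth, it perturbs the form once more to reach a rational class, and attaches cells in the associated infinite cyclic cover.

Both versions retain from Eyssidieux's theorem only the finiteness of the Albanese map. That this map is an immersion says more: the harmonic $1$-forms span each cotangent space. Used in this form, it makes the second and third stages unnecessary. We shall obtain Theorem~\ref{th:main} from the next statement.

\begin{theorem}\label{th:span}
Let $\Gamma<\PU(m,1)$, $m\ge2$, be a torsion-free cocompact lattice. Suppose that the real harmonic $1$-forms on $X_\Gamma$ span each cotangent space. Then $[\xi]\in\Sigma^{m-1}(\Gamma)$ for almost every $\xi\in H^1(\Gamma,\R)$.
\end{theorem}

Here is the idea. By Sard's theorem, almost every harmonic form already has nondegenerate zeros, and multiplication by $i$ shows that their index is $m$. The points of $B$ whose gradient line does not climb to $+\infty$ then lie on countably many $m$-dimensional discs. A disc of dimension less than $m$ misses them after a small translation in $\C^m$, and so flows into a half-space. This argument replaces the fourth stage. It treats rational and irrational classes alike, and it needs neither cell attachments nor any modification of the form. We also prove the spanning property directly, so that complex tori play no role, and we rule out ${\rm FP}_m(\Q)$ by counting ordinary Betti numbers.

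Theorem~\ref{th:span} also follows from \cite{lp}; what we offer is the shorter route, and its ingredients have precedents. Producing Morse functions by Sard's theorem is classical. Liu, Maxim and Wang \cite{lmw} used the nondegeneracy of generic $1$-forms to study cyclic covers of smooth subvarieties of semi-abelian varieties; see also \cite[\S4]{egm}. The index computation is familiar from Morse-theoretic proofs of the Lefschetz hyperplane theorem \cite{bott}. For the relation between zeros of closed $1$-forms and BNSR invariants, see \cite{schutz,fgs}. The sources of Propositions~\ref{prop:euler} and~\ref{prop:span} are given next to their statements.

Besides textbook material, we quote Renz's general results on BNSR invariants (Theorem~\ref{th:renz}) and three classical facts about lattices (Theorem~\ref{th:classical}). All of them are also quoted in \cite{lp}.

Section~\ref{sec:flows} contains the proof of Theorem~\ref{th:span} and the obstruction to ${\rm FP}_m(\Q)$. In Section~\ref{sec:lattices} we construct $\Gamma_0$ and prove Theorem~\ref{th:main}.

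\section{Gradient flows and finiteness properties}\label{sec:flows}

\subsection{Half-spaces and the BNSR invariants}\label{sec:bnsr}

Let $G$ be the fundamental group of a closed aspherical manifold $M$. Represent a nonzero class $\xi\in H^1(G,\R)$ by a closed $1$-form on $M$, and let $f$ be a primitive of its lift to the universal cover.

\begin{defi}\label{def:sigma}
The ray $[\xi]$ belongs to $\Sigma^n(G)$ if, for some real numbers $c\le d$, the inclusion $\{f\ge d\}\subset\{f\ge c\}$ induces the trivial map on $\pi_k$ for all $0\le k\le n-1$.
\end{defi}

This is the form of the definition used in \cite[\S2.1]{lp}; it does not depend on the choices made. The two basic properties below are proved in \cite[\S IV.2 and \S V.2]{renz}; see also \cite{bns,br,renz2}. Neither is used for Theorem~\ref{th:span}.

\begin{theorem}[Renz]\label{th:renz}
The set $\Sigma^n(G)$ is open in $S(G)$. A nonzero rational class $\xi$ has kernel of type $\mathscr{F}_n$ exactly when $[\xi]$ and $[-\xi]$ both lie in $\Sigma^n(G)$.
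\end{theorem}

\subsection{Generic harmonic forms are Morse}

At a zero of a closed $1$-form, the words \emph{Hessian}, \emph{nondegenerate} and \emph{index} refer to a local primitive. For a closed K\"ahler manifold $X$, let $\Harm(X)$ be the space of real harmonic (that is, closed and coclosed) $1$-forms. By Hodge theory, the map $\Harm(X)\to H^1(X,\R)$ is an isomorphism, and each element of $\Harm(X)$ is the real part of a closed holomorphic $1$-form \cite[Ch.~5 and~6]{voisin}.

\begin{prop}\label{prop:sard}
Let $X$ be a closed K\"ahler manifold of complex dimension $m$ such that $\Harm(X)$ spans each cotangent space. Then for almost every $\omega\in\Harm(X)$, all the zeros of $\omega$ are nondegenerate of index $m$.
\end{prop}

\begin{proof}
The evaluation map $X\times\Harm(X)\to T^*X$ is a surjective morphism of vector bundles, so its kernel $Z=\{(p,\omega)\mid\omega_p=0\}$ is a manifold. By Sard's theorem, almost every $\omega$ is a regular value of the projection $Z\to\Harm(X)$. Let $p$ be a zero of such a form $\omega$, with Hessian $Q$. Differentiating the equation of $Z$ gives
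\[
T_{(p,\omega)}Z=\{(v,\eta)\in T_pX\times\Harm(X)\mid Q(v,\cdot)+\eta_p=0\}.
\]
This space projects onto $\Harm(X)$, and the covectors $\eta_p$ fill $T_p^*X$. Hence $v\mapsto Q(v,\cdot)$ is onto, and $Q$ is nondegenerate.

A local primitive of $\omega$ is the real part of a holomorphic function, so $Q$ is the real part of a complex bilinear form. Thus $Q(iv,iv)=-Q(v,v)$. Being isomorphic to $-Q$, the form $Q$ has signature $(m,m)$.
\end{proof}

\subsection{Generic discs flow into a half-space}

\begin{prop}\label{prop:flow}
Let $\Gamma<\PU(m,1)$, $m\ge 2$, be a torsion-free cocompact lattice. Let $\omega$ be a closed $1$-form on $X_\Gamma$ whose zeros are all nondegenerate of index $m$, and let $f:B\to\R$ be a primitive of its lift. Then the set $P=\{f>0\}$ is $(m-2)$-connected.
\end{prop}

\begin{proof}
The zeros of $\omega$ are isolated, hence finite in number. By the Morse lemma they have disjoint open neighborhoods $U_j$, each identified with a bounded ball around the origin of $\R^m\times\R^m$, on which $\omega=\frac12 d(|x|^2-|y|^2)$. After shrinking them, choose a Riemannian metric on $X_\Gamma$ which is Euclidean in these charts. The vector field dual to $\omega$ is complete, as $X_\Gamma$ is compact. Let $(\varphi_t)$ be its flow, lifted to $B$. Then
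\begin{equation}\label{eq:climb}
\frac{d}{dt}f(\varphi_t(p))=|\omega|^2(\varphi_t(p))\ge0,
\end{equation}
so $\varphi_t(P)\subset P$ for $t\ge0$. In $U_j$ the flow is given by $\dot x=x$, $\dot y=-y$. In particular the $m$-dimensional disc $\{x=0\}\subset U_j$ is forward invariant. Set
\[
W=\bigcup_{n\in\mathbb{N}}\ \bigcup_{\Delta}\ \varphi_{-n}(\Delta),
\]
where $\Delta$ runs over the lifts of these discs to $B$. This is a countable union of smooth $m$-dimensional discs.

\medskip
\noindent\emph{Step 1. If $p\notin W$, then $f(\varphi_t(p))\to+\infty$ as $t\to+\infty$.}
Suppose that the nondecreasing function $t\mapsto f(\varphi_t(p))$ is bounded above. By \eqref{eq:climb}, the function $t\mapsto|\omega|^2(\varphi_t(p))$ is integrable on $[0,\infty)$. Its derivative is bounded because $X_\Gamma$ is compact, so it tends to $0$. Now $|\omega|$ has a positive lower bound outside $\bigcup_jU_j$. Hence the projection of the orbit to $X_\Gamma$ eventually stays in $\bigcup_j U_j$ and, by connectedness, in a single $U_j$. There $x$ is a bounded solution of $\dot x=x$, so $x=0$. Thus $p\in W$.

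\medskip
\noindent\emph{Step 2. For $k<m$, every continuous map $s$ from the closed disc $D^k$ to $B$ is a uniform limit of continuous maps $D^k\to B-W$.}
We may assume that $s$ is smooth. The set
\[
\{w-s(z)\mid w\in W,\ z\in D^k\}\subset\C^m
\]
is a countable union of smooth images of manifolds of dimension $m+k<2m$, so it has measure zero. For any small enough vector $a$ outside this set, the map $s+a$ takes its values in $B-W$.

\medskip
\noindent\emph{Step 3. Conclusion.}
Since $W\ne B$, Step 1 shows that $P$ is nonempty. Let $1\le k\le m-1$ and let $\sigma:\partial D^k\to P$ be continuous. Extend $\sigma$ to a map from $D^k$ to the convex set $B$. By Step 2, approximate this extension by a map $s:D^k\to B-W$, so closely that the straight-line homotopy from $\sigma$ to $s|_{\partial D^k}$ stays in the open set $P$.

The open sets $\varphi_{-t}(P)$ increase with $t$, and they cover the compact set $s(D^k)$ by Step 1. So $\varphi_T(s(D^k))\subset P$ for some $T\ge0$. For $0\le t\le T$ the map $\varphi_t\circ s|_{\partial D^k}$ takes its values in $P$. Therefore $\sigma$ is homotopic in $P$ to the boundary of the disc $\varphi_T\circ s:D^k\to P$, and hence to a constant.
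\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:span}]
By Proposition~\ref{prop:sard}, the harmonic representative of almost every class $\xi$ satisfies the hypothesis of Proposition~\ref{prop:flow}. The inclusion $\{f\ge1\}\subset\{f\ge0\}$ then factors through the $(m-2)$-connected space $\{f>0\}$. By Definition~\ref{def:sigma}, $[\xi]\in\Sigma^{m-1}(\Gamma)$.
\end{proof}

\subsection{Cyclic covers and the Euler characteristic}

The next obstruction is known: it follows from Milnor's work on infinite cyclic covers \cite{milnor}, see \cite[Prop.~21]{lmp}. We prove it by bounding Betti numbers in finite cyclic covers, a device that L\"uck used for mapping tori \cite{luck}.

\begin{prop}\label{prop:euler}
Let $M$ be a closed orientable aspherical manifold of dimension $2m$ with $\chi(M)\ne0$. Then the kernel $N$ of a surjection $\xi:\pi_1(M)\to\Z$ is never of type ${\rm FP}_m(\Q)$.
\end{prop}

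\begin{proof}
Let $M_n$ be the $n$-sheeted cover of $M$ with fundamental group $\xi^{-1}(n\Z)$. This group is an extension of $\Z$ with kernel $N$, so we have the Wang exact sequence
\[
H_k(N,\Q)\longrightarrow H_k(M_n,\Q)\longrightarrow H_{k-1}(N,\Q).
\]
Hence $b_k(M_n)\le b_k(N)+b_{k-1}(N)$. By Poincar\'e duality in $M_n$,
\[
n\,|\chi(M)|=|\chi(M_n)|\le 2\sum_{k=0}^m b_k(M_n)\le4\sum_{k=0}^m b_k(N).
\]
As $n$ is arbitrary, $b_k(N)$ is infinite for some $k\le m$. This is impossible for a group of type ${\rm FP}_m(\Q)$.
\end{proof}

\section{Arithmetic lattices and harmonic forms}\label{sec:lattices}

\subsection{Harmonic forms virtually span the cotangent bundle}

The \emph{commensurator} ${\rm Comm}(\Gamma)$ of a lattice $\Gamma<\PU(m,1)$ is the group of all $g\in\PU(m,1)$ for which $\Gamma\cap g^{-1}\Gamma g$ has finite index in $\Gamma$ and in $g^{-1}\Gamma g$. When $\Gamma$ is torsion-free and cocompact, we view $\Harm(X_\Gamma)$ as the space of closed and coclosed $\Gamma$-invariant $1$-forms on $B$. Being closed and coclosed is preserved by $\PU(m,1)$, which acts by isometries.

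The following is a reformulation, for cocompact lattices, of Eyssidieux's immersion theorem \cite[Cor.~4.7]{eyssidieux}. The idea of moving a form by the commensurator comes from there and from Agol \cite{agol}. Our proof shortens the one in \cite[\S3.1]{lp} by working with a single form on the unit tangent bundle $T^1B$. The group $\PU(m,1)$ is transitive on $T^1B$, since it is transitive on $B$ and contains ${\rm U}(m)$.

\begin{prop}\label{prop:span}
Let $\Gamma<\PU(m,1)$ be a torsion-free cocompact lattice with dense commensurator and with $b_1(\Gamma)>0$. Then for some finite index subgroup $\Gamma_0<\Gamma$, the space $\Harm(X_{\Gamma_0})$ spans each cotangent space.
\end{prop}

\begin{proof}
Fix a nonzero form $\alpha\in\Harm(X_\Gamma)$. For $v\in T^1B$, the set of $g\in\PU(m,1)$ with $(g^*\alpha)(v)\ne0$ is open, and it is nonempty by transitivity. So it meets ${\rm Comm}(\Gamma)$. In other words, the open sets
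\[
O_g=\{v\in T^1B\mid (g^*\alpha)(v)\ne0\},\qquad g\in{\rm Comm}(\Gamma),
\]
cover $T^1B$. As $T^1B/\Gamma$ is compact, it is covered by the images of finitely many of them, say $O_{g_1},\dots,O_{g_r}$. The forms $\gamma^*g_j^*\alpha$, with $\gamma\in\Gamma$ and $1\le j\le r$, therefore have no common zero on $T^1B$. Hence they span each cotangent space of $B$.

Let $\Gamma_0$ be a normal subgroup of finite index of $\Gamma$ contained in all the groups $g_j^{-1}\Gamma g_j$. Each $g_j^*\alpha$ is invariant under $\Gamma_0$, so each $\gamma^*g_j^*\alpha$ is invariant under $\gamma^{-1}\Gamma_0\gamma=\Gamma_0$. All these forms thus belong to $\Harm(X_{\Gamma_0})$.
\end{proof}

\subsection{End of the proof}

Let $E$ be a totally imaginary quadratic extension of a totally real number field $F$. Take a Hermitian form on $E^{m+1}$ which has signature $(m,1)$ at one real place of $F$ and is definite at the others. Its isometries with entries in the ring of integers of $E$ define a lattice in $\PU(m,1)$, which is cocompact when $F\ne\Q$. A lattice is \emph{arithmetic of the simplest type} if it is commensurable with one obtained in this way. We use these lattices only through the following facts.

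\begin{theorem}\label{th:classical}
Let $\Gamma<\PU(m,1)$ be a torsion-free cocompact lattice.
\begin{enumerate}
\item[(a)] The Euler characteristic of $X_\Gamma$ is nonzero {\rm (Hirzebruch \cite{hirzebruch})}.
\item[(b)] If $\Gamma$ is arithmetic, then ${\rm Comm}(\Gamma)$ is dense in $\PU(m,1)$ {\rm (Borel \cite{borel}; see also \cite[\S6.2]{zimmer})}.
\item[(c)] If $\Gamma$ is arithmetic of the simplest type, then some finite index subgroup of $\Gamma$ has positive first Betti number {\rm (Kazhdan \cite[Th.~1]{kazhdan})}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By (b) and (c), Proposition~\ref{prop:span} applies to a finite index subgroup of $\Gamma$. Let $\Gamma_0$ be the subgroup that it provides, and let $\Gamma_1<\Gamma_0$ have finite index. The space $\Harm(X_{\Gamma_1})$ contains $\Harm(X_{\Gamma_0})$, so it too spans each cotangent space. In particular $S(\Gamma_1)$ is nonempty. The set $\Sigma^{m-1}(\Gamma_1)$ is dense by Theorem~\ref{th:span} and open by Theorem~\ref{th:renz}. Its intersection with $-\Sigma^{m-1}(\Gamma_1)$ is then open and dense as well. This proves the first assertion.

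Now let $\xi$ be any nonzero rational class whose ray lies in this intersection. Its kernel has type $\mathscr{F}_{m-1}$ by Theorem~\ref{th:renz}. Since $\Gamma_1$ is finitely generated, a positive multiple of $\xi$ has image $\Z$. By (a), Proposition~\ref{prop:euler} applies to $X_{\Gamma_1}$, so $\ker(\xi)$ is not of type ${\rm FP}_m(\Q)$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:sard} needs the spanning hypothesis. Our argument therefore does not recover the results of \cite{lp,lp2} on K\"ahler manifolds whose Albanese map is finite without being an immersion.
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{agol} I.~Agol, \emph{Virtual Betti numbers of symmetric spaces}, preprint (2006).

\bibitem{bns} R.~Bieri, W.~D.~Neumann and R.~Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. 90 (1987), 451--477.

\bibitem{br} R.~Bieri and B.~Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. 63 (1988), 464--497.

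\bibitem{borel} A.~Borel, \emph{Density and maximality of arithmetic subgroups}, J. Reine Angew. Math. 224 (1966), 78--89.

\bibitem{bott} R.~Bott, \emph{On a theorem of Lefschetz}, Michigan Math. J. 6 (1959), 211--216.

\bibitem{brady} N.~Brady, \emph{Branched coverings of cubical complexes and subgroups of hyperbolic groups}, J. London Math. Soc. 60 (1999), 461--480.

\bibitem{egm} E.~Elduque, C.~Geske and L.~Maxim, \emph{On the signed Euler characteristic property for subvarieties of abelian varieties}, arXiv:1801.03599.

\bibitem{eyssidieux} P.~Eyssidieux, \emph{Orbifold K\"ahler groups related to arithmetic complex hyperbolic lattices}, preprint (2018).

\bibitem{fgs} M.~Farber, R.~Geoghegan and D.~Sch\"utz, \emph{Closed $1$-forms in topology and geometric group theory}, arXiv:0810.0962.

\bibitem{guichard} O.~Guichard, \emph{Exotic subgroups of hyperbolic groups}, S\'eminaire Bourbaki, Exp.~1216 (January 2024), arXiv:2503.04245.

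\bibitem{hirzebruch} F.~Hirzebruch, \emph{Automorphe Formen und der Satz von Riemann--Roch}, Symposium internacional de topolog\'ia algebraica, Mexico City (1958), 129--144.

\bibitem{kazhdan} D.~Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. 32 (1977), 235--248.

\bibitem{lmw} Y.~Liu, L.~Maxim and B.~Wang, \emph{Topology of subvarieties of complex semi-abelian varieties}, arXiv:1706.07491.

\bibitem{lmp} C.~Llosa Isenrich, B.~Martelli and P.~Py, \emph{Hyperbolic groups containing subgroups of type $\mathscr{F}_3$ not $\mathscr{F}_4$}, arXiv:2112.06531.

\bibitem{lp} C.~Llosa Isenrich and P.~Py, \emph{Subgroups of hyperbolic groups, finiteness properties and complex hyperbolic lattices}, Invent. Math. 235 (2024), 233--254. Numbering as in arXiv:2204.05788 (April 2022).

\bibitem{lp2} C.~Llosa Isenrich and P.~Py, \emph{Groups with exotic finiteness properties from complex Morse theory}, arXiv:2310.04073.

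\bibitem{luck} W.~L\"uck, \emph{$L^2$-Betti numbers of mapping tori and groups}, Topology 33 (1994), 203--214.

\bibitem{milnor} J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt (1968), 115--133.

\bibitem{renz} B.~Renz, \emph{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}, Dissertation, Frankfurt (1988).

\bibitem{renz2} B.~Renz, \emph{Geometric invariants and HNN-extensions}, Group theory (Singapore, 1987), de Gruyter (1989), 465--484.

\bibitem{rips} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982), 45--47.

\bibitem{schutz} D.~Sch\"utz, \emph{Controlled connectivity of closed $1$-forms}, Algebr. Geom. Topol. 2 (2002), 171--217.

\bibitem{simpson} C.~Simpson, \emph{Lefschetz theorems for the integral leaves of a holomorphic one-form}, Compositio Math. 87 (1993), 99--113.

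\bibitem{voisin} C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press (2002).

\bibitem{zimmer} R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser (1984).

\end{thebibliography}

\end{document}
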